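\documentclass[12pt]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\def\Rbb{\mathbb{R}}
\def\Zbb{\mathbb{Z}}
\def\mbf{\mathbf{m}}
\DeclareMathOperator{\indeg}{in}
\DeclareMathOperator{\outdeg}{out}

\begin{document}

\title[Fuss-nonkissing complexes]{Fuss-nonkissing complexes and the $F=H$ identity for flow polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garver and McConville proved Chapoton's identity between the $F$-triangle and the $H$-triangle for the nonkissing complex of a grid shape. We prove it in the Fuss-Catalan form of Armstrong and Thiel. Given a shape with $r$ interior vertices and a positive integer at each of them, we construct a flag Cohen-Macaulay complex of dimension $r-1$ whose $F$-triangle is the transform of an $H$-triangle of colored nonfriendly sets. When all the integers are $1$, this is the theorem of Garver and McConville. For two-row rectangles and equal integers, the triangles are Armstrong's in type $A$. We deduce the identity from a version for arbitrary acyclic networks. In particular, every Gorenstein flow polytope has a unimodular triangulation that is the join of a simplex with a flag sphere satisfying such an identity.
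\end{abstract}

\maketitle

\section{Introduction}

A \emph{shape} is a finite induced subgraph $\lambda$ of the square grid, with edges directed South and East. The directed paths that cross $\lambda$ are the vertices of the \emph{nonkissing complex} \cite{PPS,McC}, which triangulates the flow polytope of $\lambda$. Without its straight paths, this complex is a sphere of dimension $r-1$, where $r$ is the number of interior vertices. For a $2\times n$ rectangle it is the cluster complex of type $A_{n-1}$.

Garver and McConville \cite{GM} attached an $F$-triangle to this sphere and an $H$-triangle to the \emph{nonfriendly} sets of segments of $\lambda$. Their main theorem is the identity
\begin{equation}\label{eqn_FH}
H(x+1,\,y_1+1,\ldots,y_r+1)=x^dF\left(\frac1x,\,\frac{1+y_1(x+1)}{x},\ldots,\frac{1+y_r(x+1)}{x}\right)
\end{equation}
with $d=r$. It extends the type $A$ case of an identity of Chapoton \cite{Cha06}. For root systems more is known: both triangles depend on a positive integer $m$, and Thiel \cite{Thiel} proved the identity for every $m$, as conjectured by Armstrong \cite{Arm}. The theorem of \cite{GM} corresponds to $m=1$.

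Our first result, Theorem~\ref{thm_shapes}, establishes \eqref{eqn_FH} for every shape and every $m$. The parameter may even vary from vertex to vertex. The $F$-triangle counts the faces of a new flag complex, the \emph{Fuss-nonkissing complex}, whose vertices are the paths of $\lambda$ together with $m-1$ colored copies of its segments. It is Cohen-Macaulay of dimension $r-1$ for all $m$. For the $2\times n$ rectangle, our two triangles coincide with Armstrong's, although for $m>1$ the complex is in general not isomorphic to the generalized cluster complex.

Our second result, Theorem~\ref{thm_networks}, dispenses with the grid. We start from any acyclic network and a suitably two-colored family of edge-disjoint routes. We obtain a flag complex that satisfies \eqref{eqn_FH} and whose $h$-polynomial is the $h^*$-polynomial of the flow polytope. The variables $y_i$ mark a distinguished face. Under a degree condition, which holds for every Gorenstein flow polytope and persists when edges out of the source are added, the routes can be chosen so that this face is a facet and the complex is Cohen-Macaulay. In the Gorenstein case it is a sphere. We do not treat the $M$-triangle.

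Several earlier works are close to ours. Ceballos and M\"uhle \cite{CM} proved an $F=H$ identity for $\nu$-associahedra, where the $F$-triangle counts faces of a polytopal complex. Danilov, Karzanov, and Koshevoy \cite{DKK} triangulated all flow polytopes, and our notion of kissing is modeled on their notion of coherence. When all inner vertices have in-degree and out-degree two, the analogues of the nonkissing complex were studied in \cite{vB}. Braun and Cornejo \cite{BC} used decompositions into routes to describe equatorial spheres for all Gorenstein flow polytopes. From \cite{GM} we borrow the balanced edge-weightings and the reduction of \eqref{eqn_FH} to a statement about links. The lattice and the fan used there are not available to us, since our complexes are usually not spheres. Instead we count faces one vertex of the network at a time, as in the subdivisions of Postnikov and Stanley (see \cite{MMS}), and show that each step acts as a divided difference. The resulting formula is related to the Lidskii formulas of Baldoni and Vergne \cite{BV}; see also \cite{GHY} for $h^*$-polynomials of flow polytopes.

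The paper is organized as follows. Section~\ref{sec_fuss} recalls the triangles of a root system. Section~\ref{sec_grid} defines the two complexes and the two triangles of a shape. In Section~\ref{sec_yards}, we introduce \emph{yards}, the common setting for shapes and networks, and determine the links of initial paths. Section~\ref{sec_sweep} concerns the topology of our complexes. The identities are proved in Section~\ref{sec_enum}.

\section{Fuss-Catalan combinatorics}\label{sec_fuss}

Let $\Phi$ be a crystallographic root system of rank $r$ with simple roots $\Pi$, and let $m\geq1$. The \emph{generalized cluster complex} $\Delta^m(\Phi)$ of Fomin and Reading \cite{FR} is a flag complex of dimension $r-1$. Its vertices are the elements of $-\Pi$ and $m$ colored copies of the positive roots, and every ridge lies in $m+1$ facets. Its $F$-triangle is
$$F^m_\Phi(x,y)=\sum_{F\in\Delta^m(\Phi)}x^{|F\setminus(-\Pi)|}y^{|F\cap(-\Pi)|}.$$
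We will use three facts from \cite{FR}. The link of a set of negative simple roots is the complex of the parabolic subsystem spanned by the remaining simple roots. The complex of a reducible system is the join of the complexes of its components. In type $A_{n-1}$, the $h$-vector consists of the \emph{Fuss-Narayana numbers}
\begin{equation}\label{eqn_narayana}
h_k=\frac1n\binom{n}{k+1}\binom{mn}{k}.
\end{equation}

Armstrong \cite[Chapter 5]{Arm} defined a polynomial $H^m_\Phi(x,y)$ that counts the dominant regions of the $m$-Catalan arrangement by their floors of color $m$, with $y$ marking those floors that come from simple roots. Thiel \cite{Thiel} proved that
\begin{equation}\label{eqn_thiel}
H^m_\Phi(x+1,y+1)=x^rF^m_\Phi\left(\frac1x,\frac{1+y(x+1)}{x}\right).
\end{equation}
For $m=1$, these are the triangles of Chapoton \cite{Cha04,Cha06}. The results of this section are needed only for the comparison in Section~\ref{subsec_typeA}.

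\section{Fuss-Catalan combinatorics of a shape}\label{sec_grid}

\subsection{Paths and colored segments}

We use the terminology of \cite{GM}. The set $V^o$ of \emph{interior} vertices of a shape $\lambda$ consists of the vertices with four neighbors, and $r=|V^o|$. A \emph{segment} is a directed path on interior vertices; it is \emph{lazy} if it has one vertex. A \emph{boundary path} is a directed path with at least one edge whose non-interior vertices are exactly its two ends. For $v\in V^o$, the \emph{initial path} $q_v$ is the boundary path that runs East to $v$ and then runs South.

Fix positive integers $\mbf=(m_v)_{v\in V^o}$. A \emph{colored segment} is a segment together with a color in $\{1,\ldots,m_v\}$, where $v$ is its first vertex. We order the ways in which a boundary path or a colored segment can enter and leave an interior vertex $v$ by
$$\text{from the West}<1<2<\cdots<m_v<\text{from the North},$$
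$$\text{to the East}<\text{stop}<\text{to the South}.$$
Here a number $c$ stands for starting at $v$ with color $c$, and ``stop'' stands for ending at $v$. Two such objects \emph{kiss} if they contain a common segment that one of them enters in a strictly smaller way and leaves in a strictly larger way than the other. For two boundary paths this is the usual definition.

\subsection{The Fuss-nonkissing complex}

The \emph{Fuss-nonkissing complex} $\Delta^{\mbf}(\lambda)$ has two kinds of vertices: the boundary paths that turn at least once, and the colored segments of color at least $2$. A set of vertices is a face if
\begin{itemize}
\item no two of its members kiss, and
\item no two of its colored segments end at the same vertex.
\end{itemize}
Its \emph{$F$-triangle} is
$$F(x,(y_v)_{v\in V^o})=\sum_{F\in\Delta^{\mbf}(\lambda)}x^{|F\setminus F_0|}\prod_{q_v\in F}y_v,\qquad F_0=\{q_v:\ v\in V^o\}.$$
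If all $m_v$ equal $1$, these are the reduced nonkissing complex and the multivariate $F$-triangle of \cite{GM}. We write $F(x,y)$ when all $y_v$ are set equal to $y$.

\subsection{The colored nonfriendly complex}

Let $\Gamma^{\mbf}(\lambda)$ consist of the sets of colored segments, of any colors, in which no two members kiss, no two end at the same vertex, and no two start at the same vertex with the same color. An interior vertex is \emph{free} for $X\in\Gamma^{\mbf}(\lambda)$ if it lies on no member of $X$. The \emph{$H$-triangle} is
$$H(x,(y_v)_{v\in V^o})=\sum_{X\in\Gamma^{\mbf}(\lambda)}x^{r-|X|}\prod_{v\text{ free for }X}y_v.$$

The following is a colored version of the encoding in \cite[Section 3.4]{GM}. A \emph{balanced datum} consists of a nonnegative integer weight on each edge of $\lambda$, vanishing unless both ends are interior, and of a set $C_v\subseteq\{1,\ldots,m_v\}$ and a number $c_v\in\{0,1\}$ for each $v\in V^o$. We require
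\begin{equation}\label{eqn_balance}
W_v+N_v+|C_v|=E_v+S_v+c_v,
\end{equation}
where $W_v,N_v,E_v,S_v$ are the weights of the four edges at $v$.

\begin{lemma}\label{lem_datum}
For $X\in\Gamma^{\mbf}(\lambda)$, record the number of members using each edge, the set $C_v$ of colors of members starting at $v$, and the number $c_v$ of members ending at $v$. This is a bijection from $\Gamma^{\mbf}(\lambda)$ to the set of balanced data.
\end{lemma}

\begin{proof}
We rebuild $X$ from a datum by visiting the interior vertices in an order compatible with the edges. At $v$ there are $W_v+|C_v|+N_v$ partial segments, no two of which have both the same first vertex and the same color. They are therefore totally ordered by the ways in which they entered their maximal common final parts. Exactly one continuation agrees with the datum and creates no kiss: the $E_v$ smallest go East, the next one stops if $c_v=1$, and the other $S_v$ go South.
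\end{proof}

In \cite{GM}, distinct segments are \emph{friendly} if they contain a common segment $u$ with the following property. One of them starts with $u$ or enters it from the West, and ends with $u$ or leaves it to the South. The other starts with $u$ or enters it from the North, and ends with $u$ or leaves it to the East. The $H$-triangle of \cite{GM} is $\sum_Xx^{|X|}\prod_v y_v$. Here $X$ ranges over the pairwise nonfriendly sets, and $v$ over the lazy members of $X$ that lie on no other member.

\begin{proposition}\label{prop_m1}
If all $m_v$ equal $1$, then $H$ is the $H$-triangle of \cite{GM}.
\end{proposition}

\begin{proof}
Distinct segments with the same first vertex are friendly along their maximal common initial part, and the same holds for last vertices. Any other two segments are friendly exactly when they kiss. Hence $\Gamma^{\mbf}(\lambda)$ consists of the nonfriendly sets. Keep the weights of a balanced datum and replace each pair $(|C_v|,c_v)$ by $(1-c_v,1-|C_v|)$. This involution preserves \eqref{eqn_balance} and replaces $|X|$ by $r-|X|$. It exchanges free vertices with lazy members lying on no other member.
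\end{proof}

\begin{example}\label{ex_2x3}
Let $\lambda$ be the $2\times3$ rectangle, with interior vertices $1$ and $2$ from West to East, and let $m_1=m_2=2$. Let $p_i$ be the path that runs South to $i$ and then East, and let $p_{12}$ be the path with two turns. The paths form the pentagon $q_1q_2p_{12}p_1p_2$. The segments $s_1,s_2,s_{12}$ of color $2$ contribute the edges
$$s_1q_2,\quad s_1p_2,\quad s_2q_1,\quad s_2p_1,\quad s_{12}p_{12},\quad s_1s_2,\quad s_1s_{12}.$$
We find
$$F(x,y)=1+6x+2y+7x^2+4xy+y^2,\qquad H(x,y)=5+2x+4xy+x^2y^2.$$
Since $s_{12}$ has only two neighbors, this graph is not isomorphic to $\Delta^2(A_2)$.
\end{example}

\section{Yards}\label{sec_yards}

\subsection{The complex and the triangles of a yard}

Consider a finite directed graph in which every vertex is a \emph{source}, a \emph{sink}, a \emph{merge}, or a \emph{split}. These have in-degree and out-degree $(0,1)$, $(1,0)$, $(2,1)$, and $(1,2)$, respectively. Of the two edges into a merge, and of the two edges out of a split, one is declared \emph{lower} and the other \emph{upper} at that vertex. A \emph{yard} $Y$ is such a graph with the following data.
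\begin{itemize}
\item There is a family of vertex-disjoint paths from sources to sinks, called \emph{lines}. Each line is red or blue. A red line takes the lower edge at each of its merges and splits, and a blue line takes the upper edge.
\item There are $r$ disjoint pairs of edges $\{a_i,b_i\}$, called \emph{switches}. The switch $a_i$ leads from a red line to a blue line, and $b_i$ leads from a blue line to a red line.
\end{itemize}
A set $\sigma$ of switches is \emph{admissible} if it contains none of the pairs. Let $Y_\sigma$ be obtained by deleting the switches outside $\sigma$ and suppressing their ends. We require $Y_\sigma$ to be acyclic for every admissible $\sigma$. A source that lies on no line is an \emph{entrance}. We let $d$ be the number of splits of $Y$ minus $r$, so that $Y_\sigma$ has $d-r+|\sigma|$ splits.

A \emph{through path} is a directed path from the source of a line to a sink. A \emph{stub} is a directed path from an entrance to a split. The \emph{support} of either is the set of switches that it uses, together with the switch $a$ in the case of a stub ending at the tail of $a$. We consider only those with admissible support.

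We order the three ways of leaving a split by $\text{lower}<\text{stop}<\text{upper}$. Two directed paths \emph{kiss} if they have a common subpath, from a merge to a split, that one of them enters in a strictly smaller way and leaves in a strictly larger way than the other. Two distinct through paths or stubs are \emph{compatible} if they do not kiss, they are not stubs with the same end, and the union of their supports is admissible. A line is compatible with everything.

Let $\Delta(Y)$ be the complex of pairwise compatible sets of stubs and through paths other than lines. It is flag by definition. The \emph{initial path} $q_i$ follows a red line from its source, takes $a_i$, and follows a blue line to its sink. With $F_0=\{q_1,\ldots,q_r\}$, we set
$$F(x,y_1,\ldots,y_r)=\sum_{F\in\Delta(Y)}x^{|F\setminus F_0|}\prod_{q_i\in F}y_i.$$

A weighting $\omega$ of the edges of $Y$ or $Y_\sigma$ by nonnegative integers is \emph{balanced} if it vanishes on the edges at sources and sinks, and its net outflow lies in $\{0,1\}$ at each merge and in $\{0,-1\}$ at each split. Let $|\omega|$ be the number of merges with net outflow $1$. A switch is \emph{active} if it has positive weight or one of its ends has nonzero net outflow. An index $i$ is \emph{idle} if neither $a_i$ nor $b_i$ is active.

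A \emph{marked weighting} is a pair $X=(\omega,M)$, where $\omega$ is a balanced weighting of $Y$ whose active switches form an admissible set, and $M$ is a set of idle indices. Its size is $|X|=|\omega|+|M|$. An index $i$ is \emph{free} for $X$ if it is idle, it is not in $M$, and all edges at the two ends of $a_i$ have weight $0$. We set
$$H(x,y_1,\ldots,y_r)=\sum_Xx^{d-|X|}\prod_{i\text{ free for }X}y_i.$$

\subsection{The yard of a network}\label{subsec_network}

A \emph{network} $G$ is a finite acyclic directed graph, possibly with parallel edges, having one source and one sink. The other vertices are \emph{inner}. A \emph{route} is a path from the source to the sink. A \emph{flow} is a nonnegative edge-weighting that is conserved at the inner vertices, and its \emph{value} is the total weight leaving the source. Flows on a yard are defined in the same way. The flows of value $1$ form the \emph{flow polytope}.

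A \emph{line system} is a family of edge-disjoint routes, each red or blue, such that both colors occur at every inner vertex lying on two or more of them. Let $k_v$ be the number of these routes through $v$. We build a yard, with these routes as lines, as follows. Give each edge at the source or the sink of $G$ its own source or sink. Then perform three steps at each inner vertex $v$.
\begin{enumerate}
\item Pull apart the lines through $v$, obtaining $k_v$ \emph{tracks}. If $k_v=0$, form one track from any incoming edge and any outgoing edge.
\item Attach all other edges at $v$ to a single track, red if possible, by new merges and splits.
\item If $k_v\geq2$, choose a spanning tree $T_v$ of the complete bipartite graph between the red and the blue tracks. For each edge of $T_v$, join its two tracks by a pair of switches $a_i,b_i$.
\end{enumerate}
On each track we place first the merges from step (2), then the other merges, and then the splits. Away from the lines, lower and upper edges are chosen arbitrarily.

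A directed cycle in $Y_\sigma$ would lie over a single vertex $v$ and give a closed directed walk in an orientation of $T_v$, which is impossible. So $Y$ is a yard, and
\begin{equation}\label{eqn_dr}
d=\sum_{v\text{ inner}}(\outdeg(v)-1),\qquad r=\sum_{v\text{ inner}}\max(k_v-1,0).
\end{equation}

\begin{lemma}\label{lem_flows}
Consider the flows on $Y$ for which the switches of positive weight form an admissible set. Restriction to the edges of $G$ is a bijection from these flows to the flows on $G$. It preserves values, and it preserves integrality in both directions.
\end{lemma}

\begin{proof}
A flow on $G$ leaves an excess on each track at $v$, and these excesses sum to zero. There is a unique signed flow on the tree $T_v$ that cancels them. It depends linearly on the given flow and is integral if that flow is. On each edge of $T_v$, its sign determines which of the two switches carries it. Conservation then determines the weights along the tracks. These weights are nonnegative, because along a track they first increase and then decrease, and the first and the last are nonnegative.
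\end{proof}

Let $\indeg^o(v)$ be the number of edges into $v$ from inner vertices. We consider the condition
\begin{equation}\label{eqn_degree}
\indeg^o(v)\leq\outdeg(v)\leq\indeg(v)\quad\text{for every inner vertex }v.
\end{equation}

\begin{lemma}\label{lem_lines}
If \eqref{eqn_degree} holds, then $G$ has a line system with $k_v=\outdeg(v)$ for all inner $v$. For such a system, $r=d$ and every split of $Y$ lies on a line. If $\indeg(v)=\outdeg(v)$ for all inner $v$, the system can be chosen to cover every edge.
\end{lemma}

\begin{proof}
For each $v$, set aside $\indeg(v)-\outdeg(v)$ edges from the source to $v$. On the remaining edges, the constant $1/2$ is a flow. Its weights lie in $[0,1]$, and the amount passing through $v$ lies in $[1,\outdeg(v)-1]$ whenever $\outdeg(v)\geq2$. By the integrality theorem for flows with bounds on edges and vertices, some integral flow satisfies the same bounds. Color its support red and the other remaining edges blue. Each color class has equal in-degree and out-degree at every inner vertex, so it decomposes into routes.
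\end{proof}

\subsection{The yard of a shape}

Take the union of the horizontal and vertical boundary paths of $\lambda$ that meet $V^o$. Let them all start at one new source and end at one new sink, and add $m_v-1$ further edges from the source to each $v\in V^o$. Call this network $G^{\mbf}(\lambda)$. The horizontal paths, colored red, and the vertical paths, colored blue, form a line system.

In the resulting yard $Y^{\mbf}(\lambda)$ there is one pair $\{a_v,b_v\}$ for each $v\in V^o$. We have $d=r$, and every split lies on a line. We label the entrances at $v$ by $2,\ldots,m_v$ in the order in which they join the red line.

\begin{proposition}\label{prop_shape_yard}
There is an isomorphism $\Delta(Y^{\mbf}(\lambda))\cong\Delta^{\mbf}(\lambda)$ that preserves initial paths. The $H$-triangle of the yard is the $H$-triangle of Section~\ref{sec_grid}.
\end{proposition}

\begin{proof}
An object that enters $v$ from the West or starts at $v$ is on the red track. It goes East by staying there, stops at the tail of $a_v$, or goes South through $a_v$. An object that enters from the North is on the blue track. It goes East through $b_v$, stops at the tail of $b_v$, or goes South by staying there. Any other behavior has inadmissible support. This identifies the vertices of the two complexes.

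Suppose that the support of $p$ contains $a_v$ and the support of $p'$ contains $b_v$. In $\lambda$, either both stop at $v$ or they kiss along the lazy segment at $v$. So they form an edge in neither complex.

Now suppose that $p$ and $p'$ lie in a common $Y_\sigma$ with $\sigma$ admissible. They stop at the same split exactly when they stop at the same vertex of $\lambda$. If both visit $v$ but share no vertex of $Y_\sigma$ over $v$, then one stays on the red track and the other on the blue track. The first enters and leaves $v$ in the smaller way, so there is no kiss at $v$. The other maximal common subpaths in $\lambda$ correspond to those in $Y_\sigma$. The lower and upper edges over $v$ induce the orders $\text{West}<2<\cdots<m_v<\text{North}$ and $\text{East}<\text{stop}<\text{South}$. Hence the two notions of kissing agree.

We next convert a marked weighting $(\omega,M)$ into a balanced datum with the same weights on the edges of $\lambda$. For $c\geq2$, put $c$ in $C_v$ if the merge of entrance $c$ at $v$ has net outflow $1$. Let $\delta=W_v+|C_v\setminus\{1\}|-E_v$. It remains to define $s=|C_v\cap\{1\}|$ and $c_v$.

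If a switch at $v$ is active, let $s$ be the net outflow at its head and $c_v$ the net inflow at its tail. Its weight is then $\delta-c_v$ if it is $a_v$, and $-\delta-s$ if it is $b_v$. If $v$ is idle, let $(s,c_v)$ be $(1,1)$ for $v\in M$ and $(0,0)$ otherwise. The values of $\delta$ that can occur are as follows.
$$\begin{array}{c|ccc}
(s,c_v)&a_v\text{ active}&b_v\text{ active}&v\text{ idle}\\\hline
(0,0)&\delta\geq1&\delta\leq-1&\delta=0\\
(1,0)&\delta\geq0&\delta\leq-1&\text{none}\\
(0,1)&\delta\geq1&\delta\leq0&\text{none}\\
(1,1)&\delta\geq1&\delta\leq-1&\delta=0
\end{array}$$
Each row partitions $\Zbb$, so every balanced datum arises exactly once. We have $|\omega|+|M|=\sum_v|C_v|$. The index $v$ is free exactly when $C_v=\emptyset$, $c_v=0$, and the four weights at $v$ vanish. Lemma~\ref{lem_datum} completes the proof.
\end{proof}

\subsection{Links of initial paths}

Let $Y$ be any yard, and let $a_i$ lead from the split $u$ to the merge $w$. Write the red line through $u$ as $R'R''$, divided at $u$. Write the blue line through $w$ as $B'B''$, divided at $w$. Thus $q_i=R'a_iB''$. Let $Y/i$ be the yard obtained by deleting $a_i$ and $b_i$, suppressing the ends of $b_i$, and cutting the two lines into four lines $R',R'',B',B''$. Its parameters are $d-1$ and $r-1$.

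\begin{lemma}\label{lem_link}
The link of $q_i$ in $\Delta(Y)$ is isomorphic to $\Delta(Y/i)$, by an isomorphism that matches the initial paths $q_j$ for $j\neq i$.
\end{lemma}

\begin{proof}
Let $p\neq q_i$ be a vertex of $\Delta(Y)$ whose support avoids $b_i$. A maximal common subpath of $p$ and $q_i$ begins in one of four ways and ends in one of four ways. We list them, together with the way $p$ compares to $q_i$.
\begin{center}
\begin{tabular}{ll|ll}
(A) at the source of $R'$ & tie & (1) at a split inside $R'$ & larger\\
(B) at a merge inside $R'$ & larger & (2) at $u$ & smaller\\
(C) at $w$ & larger & (3) at a split inside $B''$ & smaller\\
(D) at a merge inside $B''$ & smaller & (4) at the sink of $B''$ & tie
\end{tabular}
\end{center}
The kisses are the types B2, B3, and C3. So $p$ is compatible with $q_i$ exactly when each maximal common subpath containing $u$ or $w$ has type A2, A3, B4, or C4.

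Given a vertex $p$ of $\Delta(Y/i)$, define $\hat p$ as follows. Prepend $R'$ if $p$ starts at the source of $R''$, and prepend $R'a_i$ if it starts at the source of $B''$. Append $a_iB''$ if $p$ ends at the sink of $R'$, and append $B''$ if it ends at the sink of $B'$. The result is a walk in an acyclic graph $Y_\sigma$, so it is a path. The four operations produce the four types just listed. Hence $p\mapsto\hat p$ is a bijection onto the vertices of the link. It sends initial paths to initial paths, changes supports only by adding $a_i$, and leaves stubs unchanged.

A kiss of $p$ and $p'$ is also a kiss of $\hat p$ and $\hat p'$. Conversely, suppose that $\hat p$ and $\hat p'$ kiss along $c$. We claim that $c$ contains no added edge of either path.

Suppose that $c$ contains an edge prepended to $p$. Then $c$ begins at a merge inside $R'$, where $\hat p'$ is larger, and $\hat p'$ meets $q_i$ there in type B1 or B4. In type B1, the path $\hat p'$ is again larger at the end of $c$. In type B4, the subpath $c$ ends where $\hat p$ leaves $q_i$ in way (2) or (3), so again $\hat p'$ is larger. Neither case is a kiss.

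Suppose that $c$ contains an edge appended to $p$. Then $c$ ends at a split inside $B''$, where $\hat p'$ is smaller, and $\hat p'$ meets $q_i$ there in type D3 or A3. In type D3, the path $\hat p'$ is also smaller at the beginning of $c$. In type A3, the subpath $c$ begins where $\hat p$ joins $q_i$ in way (B) or (C), so again $\hat p'$ is smaller. This proves the claim.

If $c$ contained $u$, it would contain the last edge of $R'$. That edge is added to one of the paths unless both have type B4, in which case $c$ contains the added edge $a_i$. If $c$ contained $w$, it would contain the first edge of $B''$. That edge is added to one of the paths unless both have type A3, in which case $c$ again contains $a_i$. So $c$ avoids $u$, $w$, and all added edges, and $p$ and $p'$ kiss along $c$.
\end{proof}

For $I\subseteq[r]=\{1,\ldots,r\}$, let $Y/I$ be the result of performing this operation for all $i\in I$. Iterating the lemma shows that $F_0$ is a face and that the link of $\{q_i:\ i\in I\}$ is isomorphic to $\Delta(Y/I)$.

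\section{Sweeping a yard}\label{sec_sweep}

\subsection{Partial faces}\label{subsec_partial}

Fix an admissible set $\sigma$, and let $\Delta_\sigma$ be the subcomplex of $\Delta(Y)$ induced on the vertices with support in $\sigma$. We visit the merges and splits of $Y_\sigma$ in an order compatible with the edges. At each stage, the \emph{front} is the set of edges whose tail is a source or has been visited, and whose head has not been visited. A \emph{strand} is a directed path that starts at a source and ends with an edge of the front. It is a \emph{line strand} or an \emph{entrance strand} according to its source.

A \emph{partial face} is a set of strands and of stubs ending at visited splits, such that no two members kiss and no two stubs have the same end. A strand is not regarded as stopping. Every partial face truncates to a partial face of the preceding stage.

When a merge is visited, each partial face has exactly one extension. Now suppose that a split with incoming edge $e$ is visited. The strands ending with $e$ are totally ordered: compare two of them at the merge where they last came together. To extend a partial face, we give each of its strands on $e$ a nonempty set of ways to leave the split. The conditions are these:
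\begin{itemize}
\item only an entrance strand may stop, and at most one does;
\item if $p<p'$, then each way given to $p$ is at most each way given to $p'$.
\end{itemize}
If the strands on $e$ are $p_1<\cdots<p_k$, there are therefore two kinds of extension.
\begin{enumerate}
\item[(I)] For some $0\leq j\leq k$, the strands $p_1,\ldots,p_j$ take only the lower edge, and the others take only the upper edge.
\item[(II)] One strand $p_j$ receives a set other than $\{\text{lower}\}$ or $\{\text{upper}\}$. The smaller strands take only the lower edge, and the larger ones take only the upper edge.
\end{enumerate}

\subsection{The Cohen-Macaulay property}

We use the following standard facts; see \cite[Section 11]{Bjo}. The Cohen-Macaulay property is preserved by cones, suspensions, and subdivisions. A union of two Cohen-Macaulay complexes of dimension $k$ is Cohen-Macaulay if their intersection is Cohen-Macaulay of dimension $k-1$.

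\begin{proposition}\label{prop_CM}
If every split of $Y$ lies on a line, then $\Delta(Y)$ is Cohen-Macaulay of dimension $d-1$.
\end{proposition}

\begin{proof}
We first sweep $Y_\sigma$. Let $R$ be a partial face consisting of entrance strands. Let $D(R)$ be the complex of all sets $F$ such that $F\cup R$ is a partial face, and $F$ consists of stubs and of line strands that are not initial parts of lines. We claim that after $k$ splits have been visited, $D(R)$ is Cohen-Macaulay of dimension $k-1$ for every $R$. At the start $D(R)=\{\emptyset\}$, and visiting a merge changes nothing.

Consider a split with incoming edge $e$. We may assume that it lies on a red line; for a blue line, reverse all the orders below. The initial part $o$ of this line is the smallest strand on $e$. Write $p^-$ and $p^+$ for the lower and upper continuations of a strand $p$ on $e$.

Let $R'$ be the truncation of $R$. Let $\rho$ be the largest strand on $e$ with $\rho^-\in R$, or $\rho=o$ if there is none. Let $\rho'$ be the smallest strand on $e$ with $(\rho')^+\in R$, or $\rho'=\infty$ if there is none. Then $\rho\leq\rho'$. The vertices of $D(R)$ are:
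\begin{itemize}
\item the vertices of $D(R')$ that are not strands on $e$;
\item for each vertex $p$ of $D(R')$ on $e$, the strand $p^-$ if $p<\rho'$, and the strand $p^+$ if $p>\rho$;
\item the strand $o^+$ if $\rho=o$;
\item the stub obtained by stopping $s$, for each entrance strand $s$ on $e$ such that $\rho\leq s\leq\rho'$ and $R'\cup\{s\}$ is a partial face.
\end{itemize}

If $\rho=\rho'$, then $D(R)$ is a cone over $D(R')$ whose apex is the stub $\rho$. So assume $\rho<\rho'$. Let $c$ be $o^+$ if $\rho=o$, and the stub $\rho$ otherwise. If $\rho'\neq\infty$, let $c'$ be the stub $\rho'$. Let $p_1<\cdots<p_n$ be the vertices of $D(R')$ on $e$ that lie between $\rho$ and $\rho'$.

Let $D^o$ be obtained from $D(R)$ by deleting the stubs $s$ with $\rho<s<\rho'$. This complex is flag. Besides those inherited from $D(R')$, its nonedges are
$$\{p_i^+,p_j^-\}\ \ (i<j),\qquad\{c,p_j^-\},\qquad\{c',p_j^+\},\qquad\{c,c'\}.$$
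Take the suspension of $D(R')$ with apexes $c$ and $c'$, or the cone with apex $c$ if $\rho'=\infty$. Rename $p_j$ as $p_j^-$. For $j=n,\ldots,1$ in turn, subdivide the edge $\{c,p_j^-\}$ by a new vertex $p_j^+$. Edge subdivisions preserve flagness, and the resulting complex has exactly the nonedges of $D^o$. So it is $D^o$, which is therefore Cohen-Macaulay of the required dimension.

The deleted stubs are pairwise incompatible. The link of such a stub $s$ lies in $D^o$. It is isomorphic to $D(R'\cup\{s\})$, because stopping $s$ forces the continuation of every line strand on $e$. By induction this link is Cohen-Macaulay of dimension one less than $D^o$. Gluing in the cones over these links proves the claim.

At the last stage, $D(\emptyset)=\Delta_\sigma$. Hence $\Delta_\sigma$ is Cohen-Macaulay of dimension $d-r+|\sigma|-1$.

Finally, let $J\subseteq[r]$, and let $\sigma$ be admissible and avoid the pairs indexed by $J$. Let $\Delta_{\sigma,J}$ be induced on the vertices with support in $\sigma\cup\{a_j,b_j:\ j\in J\}$. For $j\in J$, this complex is the union of $\Delta_{\sigma\cup\{a_j\},J\setminus\{j\}}$ and $\Delta_{\sigma\cup\{b_j\},J\setminus\{j\}}$, which meet in $\Delta_{\sigma,J\setminus\{j\}}$. By induction on $|J|$, it is Cohen-Macaulay of dimension $d-r+|\sigma|+|J|-1$. Take $J=[r]$.
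\end{proof}

\subsection{Gorenstein flow polytopes}

Contracting an edge that is the only incoming or the only outgoing edge of an inner vertex does not change the flow polytope, up to integral equivalence. When no such edge is left, the polytope is Gorenstein if and only if $\indeg(v)=\outdeg(v)$ for all inner $v$; see \cite{vB} and \cite[Section 3]{BC}.

\begin{proposition}\label{prop_sphere}
Let $Y$ come from a line system that covers every edge of $G$. Then $\Delta(Y)$ is a sphere, and its join with the simplex on the lines is a unimodular triangulation of the flow polytope of $G$.
\end{proposition}

\begin{proof}
There are no entrances, and hence no stubs. Lift a flow $\varphi$ on $G$ by Lemma~\ref{lem_flows}, and let $\xi(\varphi)=(\varphi(b_i)-\varphi(a_i))_{i}\in\Rbb^r$. The map $\xi$ is linear. Its coordinate hyperplanes subdivide the cone of flows on $G$ into the cones of flows on the graphs $Y_\sigma$.

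By the theorem of Danilov, Karzanov, and Koshevoy \cite{DKK}, the pairwise nonkissing sets of source-to-sink paths of $Y_\sigma$ form a unimodular triangulation of its flow polytope. For $\tau\subseteq\sigma$, this restricts to the triangulation for $Y_\tau$. So these triangulations fit together, which proves the second assertion.

Every point of $\Rbb^r$ is the image of a flow: put the required weights on the switches and send a large amount along each line. Two flows with the same image differ by a linear combination of lines, and the lines belong to every maximal simplex. Hence every point of $\Rbb^r$ is, in exactly one way, a positive combination of the vectors $\xi(p)$ for $p$ in a face of $\Delta(Y)$. Thus $\Delta(Y)$ is realized by a complete simplicial fan.
\end{proof}

\section{Enumeration}\label{sec_enum}

\subsection{$f$-vector and $h$-vector}

For a complex $\Delta$, let $f(\Delta;x)=\sum_{F\in\Delta}x^{|F|}$. Throughout this subsection we put $t=x/(1+x)$, so that $1+x=1/(1-t)$. If $\Delta$ has dimension $d-1$, its $h$-polynomial is defined by $f(\Delta;x)=(1+x)^dh(\Delta;t)$.

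\begin{lemma}\label{lem_transfer}
For every admissible $\sigma$,
$$f(\Delta_\sigma;x)=(1+x)^{d-r+|\sigma|}\sum_\omega t^{|\omega|},$$
where $\omega$ ranges over the balanced weightings of $Y_\sigma$.
\end{lemma}

\begin{proof}
Set
$$\alpha(z)=x(1+z),\qquad\beta(z)=tz,\qquad g(z)=1+tz,$$
so that $1+\alpha=(1+x)g$ and $1+\beta=g$. Assign a variable $z_e$ to each edge. In a partial face, give weight $\alpha(z_e)$ to each line strand ending with $e$, weight $\beta(z_e)$ to each entrance strand ending with $e$, and weight $x$ to each stub. Let $Z$ be the sum, over all partial faces of the current stage, of the product of these weights.

Let $L$ be the number of lines. At the start, $Z=(1+x)^L\prod_eg(z_e)$, with the product over the front. At the last stage, setting all $z_e=0$ gives weight $x$ to each through path and removes the partial faces that contain an entrance strand. The lines are compatible with everything, so the result is $(1+x)^Lf(\Delta_\sigma;x)$.

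Visiting a merge replaces the variables of its two incoming edges by that of its outgoing edge. Now consider a split with incoming edge $e$. Let $z$ and $z'$ be the variables of its lower and upper outgoing edges, and set
$$A=\frac{(1+x)(1+z)g(z')}{z-z'},\qquad B=\frac{(1+x)(1+z')g(z)}{z-z'}.$$
We claim that visiting the split acts on $Z$, as a polynomial in $z_e$, by the linear operator
$$S\phi=A\phi(z)-B\phi(z').$$
Direct expansion, using $(1+x)t=x$, gives $A-B=1$ and
\begin{align*}
B\alpha(z)-A\alpha(z')&=\alpha(z)\alpha(z'),\\
B\beta(z)-A\beta(z')&=x(1+tz+tz'+tzz')\\
&=\beta(z)\beta(z')+x(1+\beta(z))(1+\beta(z')).
\end{align*}
These are the total contributions of the strand $p_j$ in an extension of kind (II). Indeed, a line strand must take both edges. An entrance strand either takes both edges without stopping, or stops and also takes an arbitrary subset of the two edges.

Consider a partial face whose strands on $e$ have weights $w_1,\ldots,w_k\in\{\alpha,\beta\}$, in increasing order of the strands. Put
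$$\mu_j=w_1(z)\cdots w_j(z)\,w_{j+1}(z')\cdots w_k(z').$$
Summing over the extensions of kinds (I) and (II) replaces $w_1(z_e)\cdots w_k(z_e)$ by
$$\sum_{j=0}^k\mu_j+\sum_{j=1}^k(B\mu_j-A\mu_{j-1})=A\mu_k-B\mu_0=S(w_1\cdots w_k).$$
This proves the claim. In particular, the result does not depend on how the two kinds of strand are interleaved.

We now follow the sweep on the products $\prod_eg(z_e)z_e^{\omega(e)}$, starting from $\omega=0$. At a merge,
$$g(z)z^i\cdot g(z)z^j=g(z)\left(z^{i+j}+tz^{i+j+1}\right).$$
So the net outflow of $\omega$ is $0$, or it is $1$ and a factor $t$ appears. At a split,
\begin{align*}
S\big(g(z_e)z_e^k\big)&=(1+x)g(z)g(z')\,\frac{(1+z)z^k-(1+z')(z')^k}{z-z'}\\
&=(1+x)g(z)g(z')\sum_{\substack{i,j\geq0\\ i+j\in\{k-1,k\}}}z^i(z')^j.
\end{align*}
So the net outflow is $0$ or $-1$, and a factor $1+x$ appears. Setting the last variables to $0$ forces $\omega$ to vanish at the sinks. There are $d-r+|\sigma|$ splits, and the lemma follows on canceling $(1+x)^L$.
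\end{proof}

\begin{proposition}\label{prop_h}
For every yard $Y$, the complex $\Delta(Y)$ has dimension $d-1$, and
$$h(\Delta(Y);t)=\sum_Xt^{|X|},$$
where $X$ ranges over the marked weightings. If $Y$ comes from a network, this is the $h^*$-polynomial of its flow polytope.
\end{proposition}

\begin{proof}
For admissible $\tau$, let $c_\tau=\sum t^{|\omega|}$, summed over the balanced weightings of $Y$ whose set of active switches is $\tau$. The balanced weightings of $Y_\sigma$ correspond to those of $Y$ whose active switches lie in $\sigma$. By Lemma~\ref{lem_transfer} and inclusion-exclusion, the faces whose supports have union exactly $\sigma$ contribute
$$\sum_{\tau\subseteq\sigma}c_\tau(1+x)^{d-r+|\tau|}x^{|\sigma|-|\tau|}$$
to $f(\Delta(Y);x)$. Summing over admissible $\sigma$ gives
$$f(\Delta(Y);x)=\sum_\tau c_\tau(1+x)^{d-r+|\tau|}(1+2x)^{r-|\tau|}=(1+x)^d\sum_\tau c_\tau(1+t)^{r-|\tau|}.$$
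The last sum is $\sum_Xt^{|X|}$. It is positive at $t=1$, so $f(\Delta(Y);x)$ has degree $d$.

For the last assertion, we sweep $Y_\sigma$ again, now counting integral flows with weight $t^{\text{value}}$. Let $u_e$ record the weight of a front edge $e$. A source contributes $1/(1-tu_e)$, a merge identifies variables, and a sink sets $u_e=1$. A split acts by
$$\phi\mapsto\frac{u\phi(u)-u'\phi(u')}{u-u'}.$$
Substitute $z=(u-1)/(1-tu)$, or equivalently $u=(1+z)/g(z)$. Then
$$\frac1{1-tu}=(1+x)g(z),\qquad\frac{u}{u-u'}=A,\qquad\frac{u'}{u-u'}=B,$$
and $u=1$ becomes $z=0$. This is the computation of Lemma~\ref{lem_transfer}, with one more factor $1+x$ for each entrance. If $Y$ has $n$ sources, the generating function of integral flows on $Y_\sigma$ is therefore $(1+x)^nf(\Delta_\sigma;x)$.

The same inclusion-exclusion, together with Lemma~\ref{lem_flows}, shows that the Ehrhart series of the flow polytope is
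$$(1+x)^nf(\Delta(Y);x)=\frac{h(\Delta(Y);t)}{(1-t)^{d+n}}.$$
By \eqref{eqn_dr}, the exponent $d+n$ is the number of edges of the network minus the number of inner vertices. This is the dimension of the cone of flows.
\end{proof}

\subsection{$F$-triangle and $H$-triangle}

\begin{theorem}\label{thm_yards}
The identity \eqref{eqn_FH} holds for every yard.
\end{theorem}

\begin{proof}
Both sides have degree at most one in each $y_i$. We compare the coefficients of $\prod_{i\in I}y_i$ for $I\subseteq[r]$. The right-hand side is
$$\sum_{F\in\Delta(Y)}x^{d-|F|}\prod_{q_i\in F}\big(1+y_i(x+1)\big).$$
By Lemma~\ref{lem_link}, the coefficient is $(x+1)^{|I|}x^{d-|I|}f(\Delta(Y/I);1/x)$. By Proposition~\ref{prop_h} applied to $Y/I$, this equals
\begin{equation}\label{eqn_coefficient}
\sum_X(x+1)^{d-|X|},
\end{equation}
where $X$ ranges over the marked weightings of $Y/I$.

On the left-hand side, the coefficient is the sum \eqref{eqn_coefficient} over the marked weightings of $Y$ for which every $i\in I$ is free. In such a weighting, the pairs indexed by $I$ are inactive and unmarked, and the edges at the points where the lines are cut have weight $0$. Restriction is therefore a size-preserving bijection from these weightings to the marked weightings of $Y/I$.
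\end{proof}

We can now state our two main results.

\begin{theorem}\label{thm_shapes}
Let $\lambda$ be a shape with $r$ interior vertices, and let $\mbf=(m_v)$ be any positive integers. The triangles of $\Delta^{\mbf}(\lambda)$ and $\Gamma^{\mbf}(\lambda)$ satisfy
$$H\big(x+1,(y_v+1)_{v\in V^o}\big)=x^rF\left(\frac1x,\Big(\frac{1+y_v(x+1)}{x}\Big)_{v\in V^o}\right).$$
The complex $\Delta^{\mbf}(\lambda)$ is flag and Cohen-Macaulay of dimension $r-1$, and $F_0$ is a facet. Its $h$-polynomial equals both $f(\Gamma^{\mbf}(\lambda);t)$ and the $h^*$-polynomial of the flow polytope of $G^{\mbf}(\lambda)$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm_yards} and Propositions~\ref{prop_CM} and~\ref{prop_h} to $Y^{\mbf}(\lambda)$, and translate by Proposition~\ref{prop_shape_yard}. The set $F_0$ is a face by Lemma~\ref{lem_link}, and it has $r$ elements.
\end{proof}

By Proposition~\ref{prop_m1}, the identity for $\mbf=(1,\ldots,1)$ is the theorem of Garver and McConville \cite[Section 6.2]{GM}.

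\begin{theorem}\label{thm_networks}
Let $G$ be any network, let $Y$ be a yard built from any line system of $G$, and let $d$ and $r$ be as in \eqref{eqn_dr}.
\begin{enumerate}
\item The flag complex $\Delta(Y)$ has dimension $d-1$, and its $h$-polynomial is the $h^*$-polynomial of the flow polytope of $G$. The triangles of $Y$ satisfy \eqref{eqn_FH}.
\item If $G$ satisfies \eqref{eqn_degree}, the line system can be chosen so that $r=d$, the face $F_0$ is a facet, and $\Delta(Y)$ is Cohen-Macaulay.
\item Every Gorenstein flow polytope arises from a network and a line system as in (2) for which $\Delta(Y)$ is a sphere whose join with a simplex is a unimodular triangulation of the polytope.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Proposition~\ref{prop_h} and Theorem~\ref{thm_yards}. Part (2) follows from Lemma~\ref{lem_lines} and Proposition~\ref{prop_CM}. For (3), choose $G$ with $\indeg(v)=\outdeg(v)$ at all inner vertices, and apply Lemma~\ref{lem_lines} and Proposition~\ref{prop_sphere}.
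\end{proof}

Athanasiadis and Tzanaki \cite{AT} proved that generalized cluster complexes are shellable. In type $A$, their top Betti number is the number of facets for the parameter $m-1$, by \eqref{eqn_narayana}. The latter property extends to all shapes.

\begin{corollary}
If all $m_v\geq2$, then the top reduced Betti number of $\Delta^{\mbf}(\lambda)$ is the number of facets of $\Delta^{\mbf-\mathbf{1}}(\lambda)$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm_shapes} and Lemma~\ref{lem_datum}, the Betti number is $h_r$, which counts the balanced data for $\mbf$ with all $c_v=1$. The number of facets of $\Delta^{\mbf-\mathbf{1}}(\lambda)$ counts all balanced data for $\mbf-\mathbf{1}$. Whenever $m_v\in C_v$, remove it and set $c_v=0$. This is a bijection between the two sets.
\end{proof}

\subsection{Rectangles}\label{subsec_typeA}

\begin{proposition}
Let $\lambda$ be the $2\times n$ rectangle, and let all $m_v$ equal $m$. Then $F(x,y)$ and $H(x,y)$ are the triangles $F^m_\Phi$ and $H^m_\Phi$ of type $A_{n-1}$.
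\end{proposition}

\begin{proof}
The $n-1$ interior vertices lie in a row. A balanced datum is a sequence $(C_j,c_j)_{j<n}$ whose increments $|C_j|-c_j$ have nonnegative partial sums and total $0$. Append the term $(\emptyset,1)$. This gives exactly the sequences of length $n$ with total $-1$ and nonnegative proper partial sums.

Among all sequences of length $n$ with total $-1$, there are $\binom{mn}{k}\binom{n}{k+1}$ with $\sum_j|C_j|=k$. By the cycle lemma, exactly one of the $n$ rotations of each has nonnegative proper partial sums. So the $h$-vector of $\Delta^{\mbf}(\lambda)$ is \eqref{eqn_narayana}.

By the proof of Theorem~\ref{thm_yards}, the $h$-polynomial of the link of $\{q_v:\ v\in I\}$ counts the members of $\Gamma^{\mbf}(\lambda)$ that avoid $I$. It is thus the product of the Fuss-Narayana polynomials of the components of $V^o\setminus I$. The same is true of the corresponding link in $\Delta^m(\Phi)$. The face numbers of these links determine the $F$-triangle, so $F=F^m_\Phi$. Comparing Theorem~\ref{thm_shapes} with \eqref{eqn_thiel} gives $H=H^m_\Phi$.
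\end{proof}

\begin{example}
Let $\lambda$ be the $3\times3$ rectangle, with all $m_v$ equal to $m$. Put
$$e_j=\binom mj+x\binom m{j-1},\qquad\epsilon=m+xy.$$
Fix the edge weights of a balanced datum. A vertex whose four weights vanish contributes the factor $\epsilon$ to $H$. Any other vertex contributes $e_{j+1}$, where $j$ is its net outflow. Summing over the weights of the four interior edges gives
$$H(x,y)=\epsilon^4+4e_2\epsilon^2+(2e_1e_2+3e_3)\epsilon+2e_2^2+2e_1e_3+2e_4.$$
Theorem~\ref{thm_shapes} converts this into the $F$-triangle of a three-dimensional complex with
$$H(1,1)=\frac{(m+1)(5m+2)(13m^2+17m+6)}{12}$$
facets. For $m=1$ this is $42$, the number of standard Young tableaux of shape $3\times3$. For $m=2$ it is $276$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Arm} D.~Armstrong, \emph{Generalized noncrossing partitions and combinatorics of Coxeter groups}, Mem. Amer. Math. Soc. \textbf{202} (2009), no.~949.

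\bibitem{AT} C.~A. Athanasiadis and E.~Tzanaki, \emph{Shellability and higher Cohen-Macaulay connectivity of generalized cluster complexes}, Israel J. Math. \textbf{167} (2008), 177--191.

\bibitem{BV} W.~Baldoni and M.~Vergne, \emph{Kostant partitions functions and flow polytopes}, Transform. Groups \textbf{13} (2008), 447--469.

\bibitem{vB} M.~von Bell, B.~Braun, K.~Bruegge, D.~Hanely, Z.~Peterson, K.~Serhiyenko, and M.~Yip, \emph{Triangulations of flow polytopes, ample framings, and gentle algebras}, arXiv:2203.01896.

\bibitem{Bjo} A.~Bj\"orner, \emph{Topological methods}, in Handbook of Combinatorics, Elsevier, 1995, 1819--1872.

\bibitem{BC} B.~Braun and A.~Cornejo, \emph{Equatorial flow triangulations of Gorenstein flow polytopes}, arXiv:2408.05320.

\bibitem{CM} C.~Ceballos and H.~M\"uhle, \emph{$F$- and $H$-triangles for $\nu$-associahedra}, arXiv:2103.04769.

\bibitem{Cha04} F.~Chapoton, \emph{Enumerative properties of generalized associahedra}, S\'em. Lothar. Combin. \textbf{51} (2004), Art.~B51b.

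\bibitem{Cha06} F.~Chapoton, \emph{Sur le nombre de r\'eflexions pleines dans les groupes de Coxeter finis}, Bull. Belg. Math. Soc. Simon Stevin \textbf{13} (2006), 585--596.

\bibitem{DKK} V.~I. Danilov, A.~V. Karzanov, and G.~A. Koshevoy, \emph{Coherent fans in the space of flows in framed graphs}, Proceedings of FPSAC 2012, DMTCS Proc., 481--490.

\bibitem{FR} S.~Fomin and N.~Reading, \emph{Generalized cluster complexes and Coxeter combinatorics}, Int. Math. Res. Not. (2005), no.~44, 2709--2757.

\bibitem{GM} A.~Garver and T.~McConville, \emph{Enumerative properties of Grid-associahedra}, arXiv:1705.04901. Published as \emph{Chapoton triangles for nonkissing complexes}, Algebr. Comb. \textbf{3} (2020), 1331--1363. Section numbers refer to the arXiv version.

\bibitem{GHY} R.~S. Gonz\'alez D'Le\'on, C.~R.~H. Hanusa, and M.~Yip, \emph{Permutation flows I: Triangulations of flow polytopes (research announcement)}, arXiv:2512.04078.

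\bibitem{McC} T.~McConville, \emph{Lattice structure of Grid-Tamari orders}, J. Combin. Theory Ser. A \textbf{148} (2017), 27--56.

\bibitem{MMS} K.~M\'esz\'aros, A.~H. Morales, and J.~Striker, \emph{On flow polytopes, order polytopes, and certain faces of the alternating sign matrix polytope}, Discrete Comput. Geom. \textbf{62} (2019), 128--163.

\bibitem{PPS} T.~K. Petersen, P.~Pylyavskyy, and D.~E. Speyer, \emph{A non-crossing standard monomial theory}, J. Algebra \textbf{324} (2010), 951--969.

\bibitem{Thiel} M.~Thiel, \emph{On the $H$-triangle of generalised nonnesting partitions}, European J. Combin. \textbf{39} (2014), 244--255.

\end{thebibliography}

\end{document}
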